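\documentclass{article}
\usepackage[a4paper,total={5.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}

\title{Hyperbolicity is not dense for unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siqueira proved that the correspondences $(w-c)^q=z^p$ are geometrically rigid at simple centres, and hyperbolic near simple centres and when the critical point escapes. For all $p>q\ge2$, we characterise the parameters whose Julia set is a hyperbolic repeller and extend his hyperbolicity and stability theorems to all of them. These parameters are not dense. Every point of their boundary is accumulated by open sets of parameters for which the post-critical set is the whole plane and the Julia set has interior. Among parameters with a locally finite post-critical set, the conclusion of the rigidity theorem holds exactly at the centres.
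\end{abstract}

\tableofcontents

\section{Introduction}

A polynomial equation in two complex variables defines a multivalued map of the plane, which can be iterated. The closest relatives of the quadratic polynomials among these maps are the \emph{unicritical correspondences}
\[
\f_c(z)=\{w\in\C:(w-c)^q=z^p\},\qquad c\in\C,
\]
studied in \cite{SS17,BLS,S22}. Throughout the paper $p>q\ge2$ are integers, not necessarily coprime, and $\beta=p/q$.

The \emph{filled Julia set} $K_c$ consists of the points with a bounded forward orbit, and $M=\{c:0\in K_c\}$. The closure of the repelling cycles is the \emph{Julia set} $J_c$, and the closure of the attracting cycles in $\C$ is the \emph{dual Julia set} $J_c^*$. The \emph{post-critical set} $P_c$ is the closure in $\C$ of $\bigcup_{n>0}\f_c^n(0)$.

\subsection{Geometric rigidity.}
A parameter $a\in M$ is a \emph{centre} if every bounded forward orbit of $0$ returns to $0$. The centre is \emph{simple} if there is just one such orbit. Siqueira \cite[Theorem 1.1]{S22} showed that the dual Julia set is finite at a simple centre and becomes a Cantor set under every small perturbation. The post-critical set of a centre is finite in every bounded set. Our first theorem treats all parameters of $M$ with this property.

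\begin{thm}[Geometric rigidity]\label{A}
Suppose that $a\in M$ and that $P_a$ is finite in every bounded set. Then $J_a^*$ is finite.
\begin{itemize}
\item[(a)] If $a$ is a centre, $J_c^*$ is a Cantor set for every $c\neq a$ close to $a$.
\item[(b)] Otherwise, every neighbourhood of $a$ contains a nonempty open set of parameters $c$ for which $P_c=\C$ and $J_c^*$ has nonempty interior.
\end{itemize}
\end{thm}

Case (b) includes the Misiurewicz points of \cite{S25}, which exist for every pair $(p,q)$ by Morales and Siqueira \cite{MS}.

\subsection{Hyperbolic correspondences.}
The Julia set is a \emph{hyperbolic repeller} if $\f_c^{-1}(J_c)=J_c$ and some continuous conformal metric near $J_c$ is uniformly expanded by all steps $z\mapsto w$ with $z,w\in J_c$. In this case we call $c$ \emph{hyperbolic}. We write $\HH$ for the set of hyperbolic parameters.

In \cite{S22} the word refers to a different condition, which we call the \emph{basin property}: a point lies outside $J_c$ if and only if all its forward orbits accumulate only on $J_c^*\cup\{\infty\}$. This condition is weaker. It holds at Misiurewicz points, where $K_c=J_c$ by \cite{S25}.

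Siqueira proved both conditions, and the continuity of $J_c$ and $J_c^*$, on the union of $\C-M$ with a small neighbourhood of the simple centres. This remains the range used in later work on the family, such as \cite{LLZ,LSZ}.

\begin{thm}[Hyperbolicity]\label{B}
A parameter $c$ is hyperbolic if and only if $P_c\cap J_c=\emptyset$. Moreover:
\begin{itemize}
\item[(a)] $\HH$ is open. It contains $\C-M$, every centre, and the disk $|c|<c_*$, where $c_*=(\beta-1)\beta^{-\beta/(\beta-1)}$. It does not contain $c_*$.
\item[(b)] Every $c\in\HH$ has the basin property. For $c\in\HH$ and $z\notin P_c$, the limit points of the backward orbits of $z$ form exactly $J_c$.
\item[(c)] The maps $c\mapsto J_c$ on $\HH$ and $c\mapsto J_c^*$ on $\HH\cap M$ are locally Lipschitz for the Hausdorff distance. The set $\HH\cap M$ is open, and $J_c^*=\emptyset$ for $c\notin M$.
\item[(d)] Over every simply connected region $U\subset\HH$ the Julia set moves by a normal branched holomorphic motion. That is, $J_c=\{b(c):b\in\mathcal F\}$ for a locally bounded family $\mathcal F$ of holomorphic functions on $U$.
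\end{itemize}
\end{thm}

\subsection{The parameter space.}
Fatou's conjecture on the density of hyperbolicity was one of the reasons for introducing the family $\f_c$; see the discussions in \cite{BLS,LLZ}. Our main result is that its analogue is false for every pair $p>q\ge 2$, under either definition of hyperbolicity.

\begin{thm}[Non-density]\label{C}
There is a nonempty open set $\WW\subset\C$ with the following properties.
\begin{itemize}
\item[(a)] If $c\in\WW$, then $P_c=\C$ and $J_c=\overline{\operatorname{int}J_c}\subset J_c^*$. The parameter $c$ is not hyperbolic and does not have the basin property.
\item[(b)] Let $\RR$ be the set of parameters for which some forward orbit of $0$ lands on a repelling cycle. Then
\[
\overline{\WW}=\overline{\RR}\supset\partial\HH\supset\partial M .
\]
In particular, each of $\C-\HH$ and $M$ is the closure of its interior.
\item[(c)] Every point of $\overline\WW$ is a limit of parameters with an indifferent cycle.
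\end{itemize}
\end{thm}

By (c), the density of stability, which Ma\~n\'e, Sad and Sullivan \cite{MSS} proved for rational maps, fails as well. Dujardin \cite{D17} discovered such a failure for endomorphisms of $\mathbb P^k$, $k\ge2$, and asked whether their bifurcation locus is the closure of its interior \cite[Question 2.10]{D21}. Part (b) proves the corresponding statement for $\f_c$.

One question is left open. We do not know whether $\HH\cup\overline\WW=\C$. By (b), the complement of this union is a union of components of $\C-\overline\RR$. These would be the analogues of the hypothetical non-hyperbolic components of the interior of the Mandelbrot set.

\subsection{Conformal iterated function systems.}
The iterated function systems of \cite{S22} have no overlaps and produce Cantor sets. Those behind Theorem \ref{C} overlap so much that their limit sets have interior, in a way that survives perturbation. They are versions of the \emph{blenders} of Bonatti and D\'iaz \cite{BD96}. We obtain them from an orbit that leads from an attracting fixed point to a repelling one. Such an orbit requires $q\geq2$, and it plays the role of a heterodimensional cycle. For diffeomorphisms, the creation of blenders near such cycles is due to Bonatti and D\'iaz \cite{BD08}, and the use of non-resonant multipliers follows Li and Turaev \cite{LT}; see Biebler \cite{Bi} for automorphisms of $\C^3$. The difficulty here is that a single parameter must provide both the connection and the non-resonance.

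Several other ideas are borrowed. The rescaling in Section \ref{s:bif} is modelled on McMullen's universality theorem \cite{McM}. The condition $P_c\cap J_c=\emptyset$ is the one used by Sumi \cite{Su} for rational semigroups. Lemma \ref{arith} adapts Gleason's valuation argument, which was applied to Misiurewicz points of this family in \cite{Ma,MS}. Theorem \ref{julia} is related to the equidistribution theorems of Dinh \cite{Di} and of \cite{HLMM}, but we prove it directly.

\section{First steps: Julia sets at arbitrary parameters}

Write $B_r=\{|z|<r\}$. We call $R$ an \emph{escaping radius} if $|w|\ge2|z|$ whenever $|z|\ge R$ and $w\in\f_c(z)$. Every large $R$ is one, locally uniformly in $c$.

A \emph{path} of length $n\ge1$ is a sequence $z_0,\dots,z_n$ with $z_{i+1}\in\f_c(z_i)$. A \emph{cycle} is a closed path. The \emph{expansion} of a path is $\prod_{i<n}\beta|z_i|^{\beta-1}$. A cycle is attracting, indifferent or repelling according as its expansion is less than, equal to or greater than $1$.

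A path is \emph{regular} if $z_0,\dots,z_{n-1}\ne0$. It then determines a univalent germ taking $z_0$ to $z_n$, holomorphic in $c$, with derivative $\prod_{i<n}\beta(z_{i+1}-c)/z_i$. A \emph{forward branch} is a map $z_0\mapsto z_n$ given by a holomorphic family of regular paths. A \emph{backward branch} is a map $z_n\mapsto z_0$ of the same kind.

The finite sets $\f_c(z)$ and $\f_c^{-1}(z)$ depend continuously on $(c,z)$, so $\f_c$ takes open sets to open sets. When $z_0$ or $c$ moves along a curve, a path can be deformed continuously with it, though not uniquely if it meets $0$. For fixed $c$, the speed of $z_n$ is the speed of $z_0$ times the expansion.

\begin{lem}[Large parameters]\label{large}
\begin{itemize}
\item[(a)] Given $n$ and $m$, only finitely many $c$ admit a path of length $n$ of one of these kinds: from $0$ to a point of period $m$; from a fixed point to $0$; from a fixed point to a different point of period $m$.
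\item[(b)] Let $\lambda(c)$ and $\mu(c)$ be the multipliers of regular cycles that depend holomorphically on $c$ in a disk. If $s,t\geq0$ and $s+t>0$, then $s\log|\lambda|+t\log|\mu|$ is not constant.
\end{itemize}
\end{lem}

\begin{proof}
Let $|c|$ be large and put $r=|c|^{1/\beta}$. Then $2r$ is an escaping radius, and the images of $\overline B_{r/2}$ lie beyond it. Thus $K_c\subset\{r/2<|z|<2r\}$. If one image $w$ of a point lies in $K_c$, the others are $c+\omega(w-c)$ with $\omega^q=1$, $\omega\ne1$, and they have modulus at least $|1-\omega||c|-2r>2r$. So no path as in (a) exists. The sets of parameters in (a) are constructible and bounded, hence finite.

The cycles of length $m$ form an algebraic set in $\C^{m+1}$, with coordinates $(c,z_0,\dots,z_{m-1})$. It is defined by $m$ equations and is proper over the $c$-plane. It is therefore a curve, and a finite branched cover of that plane. Continue the two cycles in (b) along a curve to $\infty$. A constant value of $s\log|\lambda|+t\log|\mu|$ would be preserved. But both multipliers tend to $\infty$, because $|z|>r/2$ on $K_c$.
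\end{proof}

\subsection{The Schwarz lemma.}
If an open set $V\subset\C$ omits two points, $\rho_V$ and $d_V$ denote its hyperbolic density, of curvature $-1$, and its hyperbolic distance. Distinct components are at infinite distance. We need a form of Ahlfors' lemma \cite{Ah}.

\begin{lem}\label{ahl}
Let $U,V$ be hyperbolic open sets and let $S\subset U$ be finite. Suppose that $\sigma:U-S\to[0,\infty)$ is bounded near $S$ and is locally the maximum of finitely many functions $\rho_V(h)|h'|$, with $h$ holomorphic into $V$. Then $\sigma\le\rho_U$.
\end{lem}

\begin{proof}
Lift to the unit disk and restrict to $B_r$, $r<1$, where $\sigma$ is bounded and $S$ is finite. Let $b$ be a polynomial with zero set $S$ and $|b|\le1$ on $B_r$. For $\epsilon>0$, the function $|b|^\epsilon\sigma/\rho_{B_r}$ extends continuously by $0$ to $S\cup\partial B_r$. At a positive maximum, choose $\tau=\rho_V(h)|h'|$ realising $\sigma$. At that point
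\[
0\ge\Delta\log(|b|^\epsilon\tau/\rho_{B_r})=\tau^2-\rho_{B_r}^2 ,
\]
so the maximum is at most $1$. Let $\epsilon\to0$ and $r\to1$.
\end{proof}

\begin{cor}\label{pick}
If $V$ is hyperbolic and $\f_c(V)\subset V$, no path in $V$ expands $\rho_V$.
\end{cor}

\begin{proof}
Take $S=V\cap\{0\}$ and $\sigma(z)=\beta|z|^{\beta-1}\max_{w\in\f_c(z)}\rho_V(w)$. This function is bounded near $S$ because $\beta>1$.
\end{proof}

Let $Y$ be the complement in $\C$ of the $p$-th roots of unity.

\begin{cor}\label{param}
Let $U$ be a disk of parameters, and let $a(c)$ be either $0$ or a fixed point that is holomorphic on $U$. Let $b$ be holomorphic and zero-free on $U$, with $z^p\ne b(c)^p$ for all $c\in U$ and $z\in\f_c^n(a(c))$. Deform a path of length $n$ starting at $a(c)$ continuously, as the parameter runs along the geodesic of $U$ from $c$ to $c'$. Then its first and last endpoints $z$ and $z'$ satisfy
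\[
d_Y\bigl(z/b(c),\,z'/b(c')\bigr)\le d_U(c,c').
\]
\end{cor}

\begin{proof}
By Lemma \ref{large}(a), outside a finite set $S$ these paths are locally given by finitely many holomorphic families $(z_i(c))$. Their derivatives are bounded near $S$, since
\[
|dz_{i+1}/dc|\le1+\beta|z_i|^{\beta-1}|dz_i/dc|.
\]
Apply Lemma \ref{ahl} to the maps $h=z_n/b$ into $Y$, and integrate along the geodesic.
\end{proof}

\subsection{Fixed points.}
Put $x_*=\beta^{-1/(\beta-1)}$, so that $\beta x_*^{\beta-1}=1$ and $c_*=x_*-x_*^\beta$. For $|c|\le c_*$ the disk $\overline B_{x_*}$ is forward invariant. It therefore meets no repelling cycle.

\begin{lem}\label{fixed}
\begin{itemize}
\item[(a)] Every $\f_c$ has a repelling cycle.
\item[(b)] $\f_{c_*}$ has an attracting fixed point $y$ with $0<|y|<x_*$.
\item[(c)] If $c$ is close to $c_*$ and $c\notin(0,c_*]$, then $\f_c$ has a repelling fixed point with non-real multiplier.
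\end{itemize}
\end{lem}

\begin{proof}
For $c=0$ the fixed point $1$ is repelling. Let $c\ne0$, and put $Q(t)=t^q(1-t)^{p-q}$ and $t_*=1/\beta$. Each root of $Q(t)=c^{p-q}$ gives a fixed point $z=c/(1-t)$ with multiplier $\beta t$. We have $Q'(t_*)=0$ and $Q(t_*)=c_*^{p-q}$.

(a) If $c^{p-q}\ne c_*^{p-q}$, the roots $t_i$ satisfy
\[
\sum_i\frac1{1-\beta t_i}=\frac{t_*Q'(t_*)}{Q(t_*)-c^{p-q}}=0 .
\]
A term with $|\beta t_i|\le1$ has real part at least $1/2$, so some fixed point is repelling.

The remaining correspondences are conjugate to $\f_{c_*}$ by rotations. A point $w$ of $L=\{\operatorname{Re}w\le0,\ |w|\ge x_*\}$ satisfies $|w-c_*|\ge x_*$, and it has a preimage in $L$. So $L$ contains a backward orbit $(w_n)$, which is bounded. On the disk of radius $c_*/2$ about $w_n$ we have $|w-c_*|\ge x_*^\beta+c_*/2$. Hence the backward branch taking $w_n$ to $w_{n+1}$ contracts this disk by a uniform factor. If $w_m$ is close to $w_n$ and $m-n$ is large, the composition maps the disk compactly into itself. This gives a repelling cycle.

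(b) On $|t|=t_*$ we have $|Q(t)|\ge Q(t_*)$, with equality only at $t_*$. By Rouch\'e's theorem, $Q(t)=s$ has $q$ roots in $B_{t_*}$ when $0<s<Q(t_*)$. As $s\uparrow Q(t_*)$, exactly two roots approach $t_*$. They are real and lie on opposite sides of $t_*$. Thus $q-1\geq1$ roots remain in $B_{t_*}$ in the limit.

(c) If $c$ is not real, then $c^{p-q}$ is not real, so no root is real and the proof of (a) applies. Let $c>c_*$. The series for $\log(1-t_*e^s)$ gives
\[
\log Q(t_*e^s)-\log Q(t_*)=-As^2-Bs^3+O(s^4),\qquad A,B>0 .
\]
For small $\eta>0$ this equals $A\eta^2$ at a point $s=i\eta+B\eta^2/(2A)+O(\eta^3)$. The multiplier $e^s$ is not real and has modulus greater than $1$.
\end{proof}

\subsection{Recurrence.}

\begin{thm}\label{julia}
For every $c$ we have $\f_c^{-1}(J_c)=J_c\neq\emptyset$. If an open set $O$ meets $J_c$ and $w\neq c$, then infinitely many points of $O$ are joined to $w$ by regular paths.
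\end{thm}

\begin{proof}
For $c=0$ the Julia set is the unit circle and the assertions are elementary. Let $c\ne0$. Let $\mathcal J$ be the set of points all of whose neighbourhoods $O$ satisfy $\bigcup_{n\ge0}\f_c^n(O)=\C$. This set is closed and backward invariant.

\emph{First claim: $J_c\subset\mathcal J$.} Let $O$ be open and suppose that $V=\bigcup_{n\ge0}\f_c^n(O)$ is not $\C$. Its complement is backward invariant, so it has at least two points. By Corollary \ref{pick}, $V$ meets no repelling cycle.

\emph{Second claim: the assertion on regular paths holds if $O$ meets $\mathcal J$.} Let $E$ be the set of initial points of regular paths ending at $w$. It is bounded, it has at least $p$ points, and $\f_c^{-1}(E-\{c\})\subset E$. Suppose that $E$ is finite, and that $(z-c)^q$ takes $k$ values on $E-\{c\}$. Then $pk\le\#E\le qk+1$, which forces $k=1$ and $\#E=p=q+1$. So $E$ is a full fibre of $z^p$, and it is also the union of $\{c\}$ with a full fibre of $(z-c)^q$. Its barycentre is both $0$ and $c$, a contradiction.

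Hence the set $E'$ of accumulation points of $E$ is nonempty. It is backward invariant, by the continuity of $\f_c^{-1}$. Some forward image of $O$ meets $E'$, so $O$ meets $E'$. This proves the claim.

\emph{Third claim: $\mathcal J\subset J_c$.} Let $O$ meet $\mathcal J$, and let $x$ be a repelling periodic point. Then $x\ne c$. Choose a regular path from a point $z\in O-\{c\}$ to $x$, and a regular path from a linearising disk of $x$ to $z$. Pull a small disk about $x$ back along these two paths, and then many times around the cycle of $x$. The disk is mapped compactly into itself. We obtain a repelling cycle through $O$.

Thus $J_c=\mathcal J$ is backward invariant. Each point of $J_c$ has an image in $J_c$, since this holds for repelling periodic points.
\end{proof}

The next lemma is Fatou's theorem. It is proved in a slightly weaker form in \cite[Theorem 3.1]{S22}. It implies that $J_c^*\subset P_c$, and that $J_c^*=\emptyset$ if $c\notin M$.

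\begin{lem}\label{fatou}
For every regular attracting cycle there is an orbit of $c$ which avoids $0$, takes infinitely many values, and converges to the cycle.
\end{lem}

\begin{proof}
Let $n$ be the length of the cycle and $\lambda$ its multiplier. Koenigs' theorem gives univalent germs $\psi_j$ at $0$, $j\in\mathbb Z$, such that $\psi_j(0)$ runs through the cycle, $\psi_{j+1}(v)\in\f_c(\psi_j(v))$, and $\psi_{j+n}(v)=\psi_j(\lambda v)$. For $j\ge0$ they are defined and zero-free on a common disk $\Delta$.

If $\psi_j$ is defined on $\Delta$ and omits $c$, then $\psi_{j-1}$ extends to $\Delta$ as a zero-free $p$-th root of $(\psi_j-c)^q$. This cannot go on for ever, because all values lie in $K_c$ while $\psi_{-kn}'(0)=\lambda^{-k}\psi_0'(0)\to\infty$. So $\psi_j(v)=c$ for some $j$ and some $v\in\Delta$. Here $v\neq0$, since the cycle is regular. The required orbit is $(\psi_i(v))_{i\ge j}$.
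\end{proof}

\section{Stability and hyperbolicity}

In the next three lemmas we assume that $P_c\cap J_c=\emptyset$. Choose $R$ so that $R/2$ is an escaping radius, and put
\[
\Omega=B_R-P_c,\qquad F=\C-J_c .
\]
These hyperbolic sets cover $B_R$. We have $0\in F$, because its only image is $c\in P_c$. The set $\Omega$ is backward invariant and omits $c$. So backward branches continue along all curves in $\Omega$, and they do not expand $\rho_\Omega$. By Corollary \ref{pick}, paths in $F$ do not expand $\rho_F$. Consequently, if a path joins $z$ to $w$, then
\begin{equation}\label{mono}
d_\Omega(z,J_c)\le d_\Omega(w,J_c)\ \text{ if }w\in\Omega,\qquad
d_F(w,P_c)\le d_F(z,P_c)\ \text{ if }z\in F .
\end{equation}
We do not know that $\Omega$ is connected, so the usual argument for strict expansion is not available. We use the two metrics together.

\begin{lem}[No rotation domains]\label{norot}
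No sequence of forward branches $g_k$ converges to the identity on a disk.
\end{lem}

\begin{proof}
Suppose otherwise. Take the largest concentric disk $\Delta$ such that, on each smaller disk, $g_k$ extends as a forward branch for large $k$ and tends to the identity. Then $\Delta\subset B_{R/2}$. We show that the same behaviour holds near every $\zeta\in\partial\Delta$, which contradicts maximality.

If $\zeta\in\Omega$, take a small disk $N\subset\Omega$ about $\zeta$. The local inverses of $g_k$ near a point of $N\cap\Delta$ extend to $N$ as uniformly bounded backward branches. They tend to the identity on $N$ by Vitali's theorem. Inverting them extends $g_k$ near $\zeta$.

Suppose that $\zeta\in F$. Choose $\delta>0$ so that every step from a point $z$ with $d_F(z,0)\le\delta$ contracts $\rho_F$ by at least one half. Take a disk $N\subset F$ about $\zeta$ in which all segments have $\rho_F$-length less than $\delta$, and a point $z'\in N\cap\Delta$. The hyperbolic derivative of $g_k$ at $z'$ tends to $1$. So for large $k$, every point but the last of the corresponding path is at distance greater than $\delta$ from $0$. This path remains regular when its initial point moves along segments of $N$. Thus $g_k$ extends to $N$, with values within distance $\delta$ of $g_k(z')$. Vitali's theorem applies again.
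\end{proof}

\begin{lem}\label{unif}
For paths in a compact subset of $\Omega$, the expansion tends uniformly to $\infty$ with the length. For paths in a compact subset of $F$, it tends uniformly to $0$.
\end{lem}

\begin{proof}
Each step has hyperbolic derivative at least $1$ in the first case, and at most $1$ in the second. So if the assertion fails, there are arbitrarily long paths in the compact set all of whose subpaths have expansion in a fixed interval $[1/C,C]$. Apply the pigeonhole principle to the pairs formed by $z_i$ and the derivative from $z_0$ to $z_i$. We obtain subpaths whose two ends tend to one point $z_*$ and whose derivatives tend to $1$.

In the first case their backward branches are defined on a fixed hyperbolic disk about $z_*$. In the second case their forward branches are, because the steps start at a definite distance from $0$. A limit of these maps fixes $z_*$ with derivative $1$ and does not expand the hyperbolic metric. It maps the disk into itself, so it is the identity. This contradicts Lemma \ref{norot}, after inverting in the first case.
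\end{proof}

\begin{lem}[Closing]\label{closing}
The limit points of a forward orbit contained in a compact subset of $F$ lie in $J_c^*$. The limit points of a backward orbit contained in a compact subset of $\Omega$ lie in $J_c$.
\end{lem}

\begin{proof}
Let $z_*$ be a limit point of the forward orbit, and let $E$ be the closed hyperbolic $1$-neighbourhood of the closure of the orbit. Fix $\epsilon<1/4$. Choose a subpath $\pi_0$ with both ends at distance less than $\epsilon$ from $z_*$. By Lemma \ref{unif} we may take it so long that all paths of the same length in $E$ contract $\rho_F$ by at least one half.

Join the first point of $\pi_0$ to the last by a curve $\gamma_0$ of length less than $2\epsilon$. Deform $\pi_0$ as its first point runs along $\gamma_0$. The last point traces a curve $\gamma_1$, which joins the two ends of the resulting path $\pi_1$. Repeat. By induction $\gamma_k$ has length less than $2^{1-k}\epsilon$, and no point moves by more than $4\epsilon$ in total, so all the paths stay in $E$. The $\pi_k$ converge to an attracting cycle that passes within $5\epsilon$ of $z_*$.

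The second assertion is proved in the same way, with backward branches and $\rho_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{The characterisation.} Suppose that $P_c\cap J_c=\emptyset$. For $w\in\Omega$, let $m_j(w)$ be the largest reciprocal expansion of a path of length $j$ ending at $w$, and put $m_0=1$. By Lemma \ref{unif}, $m_n\le1/2$ on $J_c$ for some $n$. Put $\sigma=m_0+\dots+m_{n-1}$. A step $z\mapsto w$ in $J_c$ with expansion $\delta$ satisfies
\[
\sigma(z)/\delta\le m_1(w)+\dots+m_n(w)\le\sigma(w)-\tfrac12 .
\]
So the metric $\sigma|dz|$ is uniformly expanded, and $c\in\HH$.

Conversely, let $c\in\HH$. Then $0,c\notin J_c$. A small neighbourhood $N$ of $J_c$ for the expanded metric satisfies $0\notin\overline N$ and $\f_c^{-1}(\overline N)\subset N$. The inclusion persists for $c'$ near $c$. Hence $P_{c'}\cap N=\emptyset$, while $J_{c'}\subset\f_{c'}^{-1}(\overline N)\subset N$ by Theorem \ref{julia}. This proves the converse, and shows that $\HH$ is open.

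(a) If $c\notin M$, K\"onig's lemma shows that the sets $\f_c^n(0)$ tend to $\infty$. Their union is closed and misses $K_c$, so $c\in\HH$. If $|c|<c_*$, then $\f_c(\overline B_{x_*})\subset B_{x_*}$, so $B_{x_*}$ contains $P_c$ and misses $J_c$. At $c_*$ the fixed point $x_*$ is indifferent, which Lemma \ref{unif} forbids in $\HH$. Centres are treated in Section \ref{s:rig}.

(b) Let $z\in F$. An unbounded forward orbit of $z$ tends to $\infty$. By \eqref{mono}, a bounded one does not accumulate on $J_c$, so its limit points lie in $J_c^*$ by Lemma \ref{closing}. A point of $J_c$ has an orbit in $J_c$, and $J_c$ is disjoint from $J_c^*\subset P_c$. This is the basin property.

Let $z\notin P_c$, and take $R>2|z|$. By \eqref{mono}, a backward orbit of $z$ does not accumulate on $P_c$. Its limit points lie in $J_c$ by Lemma \ref{closing}. Repeated use of Theorem \ref{julia} gives a backward orbit of $z$ that accumulates at any given point of $J_c$.

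(c) Take $N\Subset\Omega$ as above, and put $E=\overline B_R-N$. By Lemma \ref{unif} there is $n$ such that paths of length $n$ have expansion greater than $2$ in $\overline N$, and less than $1/2$ in $E$. By compactness this holds on a disk of parameters about $c$. For these parameters every cycle lies in $N$ or in $E$.

Follow a cycle continuously along a segment in this disk, using the branched cover in the proof of Lemma \ref{large}. It stays repelling or stays attracting. Except at finitely many points of the segment,
\[
\dot z_{i+1}=\dot c+\delta_i\dot z_i,\qquad|\delta_i|=\beta|z_i|^{\beta-1}.
\]
Iterate this relation into the past for an attracting cycle, and into the future for a repelling one. A geometric series gives $|\dot z_i|\le C|\dot c|$, with $C$ independent of the cycle. Both Lipschitz estimates follow on taking closures. For $c\in\HH$, part (b) and Lemma \ref{fatou} show that $c\in M$ if and only if $J_c^*\ne\emptyset$. So $\HH\cap M$ is open.

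(d) No cycle is indifferent in $U$. Hence every repelling cycle continues holomorphically over $U$ and remains repelling. Let $\mathcal F$ be the closure of the family of functions so obtained.
\end{proof}

\section{Conformal iterated function systems with overlaps}

\begin{defi}
A \emph{forward blender} consists of a Jordan domain $D$, a nonempty open set $A\Subset D$, and finitely many forward branches $g_i$, defined near $\overline D$, such that
\[
g_i(\overline D)\subset D\qquad\text{and}\qquad\overline A\subset\bigcup_ig_i(A).
\]
We call $A$ its \emph{core}. A \emph{backward blender} is defined in the same way with backward branches. The set $\WW$ consists of the parameters for which a regular path joins the core of a forward blender to the core of a backward blender.
\end{defi}

These conditions involve finitely many branches. They survive small uniform perturbations of the branches, by Hurwitz's theorem. So $\WW$ is open.

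\begin{proof}[Proof of Theorem \ref{C}(a)]
The maps of a blender contract $\rho_D$ uniformly. For $z\in A$ and every $n$ there is a composition $g=g_{i_1}\circ\dots\circ g_{i_n}$ with $z\in g(A)$. The set $g(D)$ contains a fixed point of $g$, and its diameter tends to $0$ with $n$. So the core $A$ of the forward blender lies in $J_c^*\subset P_c$, and the core $A'$ of the backward blender lies in $J_c$.

The path from $A$ to $A'$ shows that $A$ meets $J_c$. By Theorem \ref{julia}, $P_c=\C$, and so $c\notin\HH$. If an open set $O$ meets $J_c$, some forward branch maps an open subset of $O$ into $A'$. Hence $J_c=\overline{\operatorname{int}J_c}$.

There is also a forward branch $h_2$ mapping an open set $O'\subset O$ into $A$. Since $A$ meets $J_c$, there is a forward branch $h_1$ mapping an open set $A''\subset A$ into $O'$. Choose a composition $g$ of maps of the forward blender with $g(D)\Subset A''$. Then $h_2\circ h_1\circ g$ maps $D$ compactly into itself. This gives an attracting cycle through $O$. Thus $J_c\subset J_c^*$.

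Finally, suppose that the basin property holds. An orbit starting in $J_c$ either stays in $J_c\subset J_c^*$ or leaves $J_c$. In both cases it accumulates only on $J_c^*\cup\{\infty\}$. This contradicts the basin property.
\end{proof}

\begin{thm}\label{exist}
The set $\WW$ is nonempty.
\end{thm}

We prepare the proof with three lemmas. In all of them $c$ is close to $c_*$, and $y=y(c)\in B_{x_*}$ is the continuation of the attracting fixed point of Lemma \ref{fixed}(b). Its multiplier is $\lambda(c)\neq0$. Koenigs coordinates are chosen holomorphic in $c$, and they range over the unit disk.

\subsection{From an attracting point to a repelling point.}

\begin{lem}\label{connect}
For some parameters $c\notin(0,c_*]$ arbitrarily close to $c_*$, a path joins $y$ to a repelling periodic point $x\neq y$.
\end{lem}

\begin{proof}
At $c_*$, every $z\in\overline B_{x_*}-\{x_*\}$ has an image strictly closer to $x_*$ than $z$ is. To see this, deform the path $x_*\mapsto x_*$ along the segment from $x_*$ to $z$; the expansion is less than $1$ inside the disk. The closure of $\bigcup_n\f_{c_*}^n(y)$ is a compact forward invariant subset of $\overline B_{x_*}$. It must therefore contain $x_*$.

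Let $x(c)$ continue a repelling periodic point of $\f_{c_*}$, so that $|x(c)|>x_*$. Suppose that on a small disk $U$ about $c_*$ no path joins $y$ to $x$. Points with equal $p$-th powers have the same images, so Corollary \ref{param} applies with $a=y$ and $b=x$. For $z\in\f_{c_*}^n(y)$, the numbers $z/x(c_*)$ lie in a compact subset of $Y$ that is independent of $n$. Hence, for $c$ near $c_*$, each such $z$ is within $C|c-c_*|$ of $\f_c^n(y(c))$, with $C$ independent of $n$.

Now take $c=s-s^\beta$ with $s\uparrow x_*$. The disk $\overline B_s$ is forward invariant under $\f_c$ and contains $y(c)$. Therefore
\[
x_*-s\le C(c_*-c)=O\bigl((x_*-s)^2\bigr),
\]
which is absurd. So a path joins $y$ to $x$ for some $c\in U$. This parameter is not in $(0,c_*]$, since there $\overline B_{x_*}$ is forward invariant.
\end{proof}

\begin{lem}\label{steer}
Suppose that at $c_0$ a path joins $y$ to a repelling periodic point $x\ne y$ of multiplier $\mu$. Let $x'$ be a repelling fixed point. Then there are parameters $c_m\to c_0$, $c_m\ne c_0$, at which a regular path joins $y$ to $x'$. If the given path is regular and $\mu(c_0)\notin\mathbb R$, they can be chosen so that no smooth arc through $c_0$ contains all but finitely many of them.
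\end{lem}

\begin{proof}
By Theorem \ref{julia}, a regular path joins a point near $x$, with Koenigs coordinate $u_0\neq0$, to $x'$. It persists, with initial coordinate $u_0(c)$.

The given path extends holomorphically in $s$, where $c=c_0+s^k$ for a suitable $k$. We take $k=1$ if the path is regular. Let $\kappa(s)$ be the Koenigs coordinate of its endpoint, so that $\kappa(0)=0$. By Lemma \ref{large}(a), $\kappa\not\equiv0$ and the path is regular for small $s\ne0$. By Hurwitz's theorem the equation
\[
\kappa(s)=\mu(c)^{-m}u_0(c)
\]
has solutions $s_m\ne0$ that tend to $0$ exponentially fast. The corresponding parameters $c_m$ have the required paths.

Let $k=1$, and let $d$ be the order of $\kappa$ at $0$. Since $\mu(c_m)^m/\mu(c_0)^m\to1$, we have $(s_{m+1}/s_m)^d\to1/\mu(c_0)$. Along a smooth arc this limit would be real.
\end{proof}

By Lemmas \ref{connect}, \ref{fixed}(c) and \ref{steer}, there is a disk $U$ of nonzero parameters with the following properties. On $U$ there is a holomorphic repelling fixed point $x(c)$ with non-real multiplier $\mu(c)$, and the set
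\[
X=\{c\in U:\text{ a regular path joins }y(c)\text{ to }x(c)\}
\]
is nonempty. Let $\Gamma_c$ be the closed subgroup of $\C^*$ generated by $\lambda(c)$ and $\mu(c)$.

\begin{lem}[Non-resonance]\label{nonres}
There is $c_\infty\in\overline X\cap U$ with $\Gamma_{c_\infty}=\C^*$.
\end{lem}

\begin{proof}
By Lemma \ref{steer}, $X$ has no isolated points, and near none of its points is it contained in a smooth arc. The zero set of a harmonic function $h\not\equiv0$ is locally a smooth arc outside a discrete set. It is therefore nowhere dense in $\overline X\cap U$. By Baire's theorem, it suffices to cover $\{c\in U:\Gamma_c\ne\C^*\}$ by countably many such zero sets.

Choose holomorphic logarithms $L$ of $\lambda$ and $L'$ of $\mu$, so that $\operatorname{Re}L<0<\operatorname{Re}L'$. If $\Gamma_c\neq\C^*$, some nontrivial character of $\C^*$ is trivial on $\Gamma_c$. So there are $(s,n)\in\mathbb R\times\mathbb Z$, not both zero, and $j,k\in\mathbb Z$, such that at $c$
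\[
s\operatorname{Re}L+n\operatorname{Im}L=2\pi j,\qquad
s\operatorname{Re}L'+n\operatorname{Im}L'=2\pi k .
\]
If $n=0$, then $jk<0$, and $c$ is a zero of $h=|k|\operatorname{Re}L+|j|\operatorname{Re}L'$. We have $h\not\equiv0$ by Lemma \ref{large}(b). If $n\neq0$, then $c$ is a zero of
\[
h=\operatorname{Im}\frac{nL-2\pi ij}{nL'-2\pi ik}.
\]
If $h\equiv0$, the quotient is a real constant $r$. Then $\operatorname{Re}L\equiv r\operatorname{Re}L'$ and $r<0$. This again contradicts Lemma \ref{large}(b).
\end{proof}

\subsection{Construction of the blenders.}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $u$ and $v$ be the Koenigs coordinates at $x$ and $y$.

\emph{Step 1: two branches at $c_\infty$.} We construct forward branches $v=\phi_i(u)$ near points $u_i\neq0$, $i=1,2$, with $\phi_i(u_i)\ne0$ and
\begin{equation}\label{logder}
\left|\frac{u_1\phi_1'(u_1)}{\phi_1(u_1)}\right|<1<\left|\frac{u_2\phi_2'(u_2)}{\phi_2(u_2)}\right| .
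\end{equation}
Theorem \ref{julia} gives a forward branch $\phi_2$ with a simple zero at a point $u\neq0$. Take $u_2$ close to this zero and different from it.

The same theorem gives a forward branch $\Psi$ that sends a point $u_0\ne0$ to the critical point. Lemma \ref{fatou} gives a forward branch $\chi$ that sends $c_\infty$ to a point $v_0\neq0$. Near a point $u_1\ne u_0$ close to $u_0$, put $\phi_1=\chi(c_\infty+\Psi^\beta)$, with any determination of the power. As $u_1\to u_0$ we have $\phi_1(u_1)\to v_0$ and $\phi_1'(u_1)\to0$. This gives \eqref{logder}.

\emph{Step 2: a model.} Put $t_i=u_i/\phi_i(u_i)$. By \eqref{logder}, $u_1$ is an attracting fixed point of $t_1\phi_1$. So there are a disk $D_1$ about $u_1$ and a neighbourhood $T$ of $t_1$ with $t\phi_1(\overline D_1)\subset D_1$ for all $t\in T$. Choose a disk $A_1\Subset D_1$ about $u_1$ whose closure lies in $\{t\phi_1(u_1):t\in T\}$. Finitely many of the sets $t\phi_1(A_1)$, $t\in T$, cover $\overline A_1$.

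The same argument applies to the maps $u\mapsto\phi_2^{-1}(u/t)$, with $t$ near $t_2$. It gives disks $A_2\Subset D_2$ about $u_2$. Finally, $t\phi_1$ sends $u_1$ to $u_2$ for $t=u_2/\phi_1(u_1)$.

Thus finitely many maps $t\phi_i$ satisfy all the conditions defining $\WW$, except that they need not be branches. It remains to approximate them by forward branches of a single $\f_c$.

\emph{Step 3: realisation.} Let $c\in X$ be close to $c_\infty$, and let $\phi_{i,c}$ be the continuation of $\phi_i$. The path from $y$ to $x$ defines a germ $u=\tau(v)=\alpha v+O(v^2)$ with $\alpha\ne0$.

Let $t'\in\alpha\Gamma_c$. In the compact group $\C^*/\mu^{\mathbb Z}$, the large positive powers of $\lambda$ accumulate at every point of $\Gamma_c/\mu^{\mathbb Z}$. So $\alpha\lambda^k\mu^m\to t'$ along a sequence with $k\to\infty$, and hence $m\to\infty$. Along this sequence
\[
\mu^m\,\tau\bigl(\lambda^k\phi_{i,c}(u)\bigr)\longrightarrow t'\phi_{i,c}(u)
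\]
uniformly. The left side is a forward branch of $\f_c$ wherever its modulus is less than $1$.

We have no control over $\alpha$, but none is needed. Fix $\epsilon>0$ and a compact annulus that contains a fundamental domain of $\mu(c)$ for all $c$ near $c_\infty$. At $c_\infty$, finitely many monomials $\lambda^j\mu^k$ are $\epsilon$-dense in this annulus for the metric $|dt|/|t|$. So for $c$ near $c_\infty$ the group $\Gamma_c$, and therefore each of its cosets, is $2\epsilon$-dense in $\C^*$. Each of the finitely many numbers $t$ of Step 2 is thus as close as we wish to some $t'\in\alpha\Gamma_c$. Every $c\in X$ close enough to $c_\infty$ lies in $\WW$.
\end{proof}

\section{Post-critical set and bifurcations}\label{s:bif}

\subsection{Renormalisation.}

\begin{thm}\label{renorm}
Every $c_0\in\RR$ is a limit of parameters in $\WW$, and a limit of parameters with an indifferent cycle.
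\end{thm}

\begin{proof}
Take a path from $0$ to a repelling periodic point $x$ of multiplier $\mu$. Keep the part after its last visit to $0$, which is a regular path from $c_0\ne0$ to $x$. Let $\kappa_c(v)$ be the Koenigs coordinate of the endpoint of the perturbed path that starts at $c+v$. By Lemma \ref{large}(a), the function $c\mapsto\kappa_c(0)$ has an isolated zero at $c_0$. By Theorem \ref{julia}, there is a forward branch $\Psi_c$, written in the Koenigs coordinate, with $\Psi_{c_0}(u_0)=0$ for some $u_0$.

Put $r_m=e^{\xi_m}$ and $s_m=e^{\beta\xi_m}$, where $\xi_m$ is chosen so that
\[
(s_m/r_m)\,\mu(c_0)^m\,\Psi_{c_0}'(u_0)\,\kappa_{c_0}'(0)=1 .
\]
Then $s_m^q=r_m^p$, and $r_m,s_m\to0$. For $a$ in a compact set and $m$ large, the equation
\begin{equation}\label{cm}
\kappa_c(0)=\mu(c)^{-m}\,\Psi_c^{-1}(r_ma)
\end{equation}
has a fixed positive number of roots near $c_0$, counted with multiplicity. They are all exponentially close to $c_0$. Let $c_m$ be one of them, and put
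\[
G_m(V)=r_m^{-1}\,\Psi_{c_m}\bigl(\mu(c_m)^m\kappa_{c_m}(s_mV)\bigr).
\]
We have $\mu(c_m)^m/\mu(c_0)^m\to1$. For bounded $V$, the argument of $\Psi_{c_m}$ is therefore $\Psi_{c_m}^{-1}(r_ma)+O(|r_m|)$, which tends to $u_0$. So $G_m$ is defined on any given disk for large $m$. Moreover $G_m(0)=a$ and $G_m'\to1$. Hence $G_m(V)\to V+a$, locally uniformly in $V$ and $a$.

If $V^q=Z^p\ne0$, then $c_m+s_mV\in\f_{c_m}(r_mZ)$. So a regular path of $\f_{c_m}$ joins $r_mZ$ to $r_mG_m(V)$. It follows that, in the coordinate $Z=z/r_m$, every forward or backward branch of $\f_a$ is a locally uniform limit of branches of $\f_{c_m}$. Taking $a\in\WW$, we get $c_m\in\WW$ for large $m$.

For the second assertion, let $t$ run over $[-2/\beta,-1/(2\beta)]$, and choose $a(t)$ continuously with $a(t)^{p-q}=t^q(1-t)^{p-q}$. Then $\f_{a(t)}$ has a fixed point of multiplier $\beta t\in[-2,-1/2]$. For large $m$, follow a root $c_m(t)$ of \eqref{cm} continuously. The fixed point perturbs to a cycle of $\f_{c_m(t)}$ whose multiplier is continuous in $t$ and uniformly close to $\beta t$. For some $t$ this multiplier has modulus $1$.
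\end{proof}

\subsection{Holomorphic motions.}

\begin{thm}\label{passive}
The sets $\partial\HH$ and $\WW$ are contained in $\overline\RR$.
\end{thm}

\begin{proof}
Let $c_0\notin\overline\RR$. Take a small disk $U$ about $c_0$, disjoint from $\RR$, on which some periodic point $x(c)$ is holomorphic and repelling. For $c\in U$, the paths ending at $x(c)$ avoid $0$, and hence also $c$. So they continue holomorphically over $U$. Their initial points form a bounded family $\mathcal B$ of zero-free functions, and Theorem \ref{julia} gives
\[
J_c=\{b(c):b\in\overline{\mathcal B}\}.
\]
Corollary \ref{param} applies with $a=0$ and any $b\in\mathcal B$.

Let $z_k\in\f_{c_0}^{n_k}(0)$. Fix $c\in U$, and let $z_k'\in\f_c^{n_k}(0)$ be obtained by deformation along the geodesic from $c_0$ to $c$. For every $b\in\overline{\mathcal B}$,
\begin{equation}\label{stick}
z_k\to b(c_0)\ne0\quad\Longrightarrow\quad z_k'\to b(c).
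\end{equation}
Indeed, take $b_k\in\mathcal B$ with $b_k\to b$. Then $z_k/b_k(c_0)$ tends to the puncture $1$ of $Y$. So does $z_k'/b_k(c)$, which stays at bounded hyperbolic distance from it.

\emph{First claim: $c_0\notin\partial\HH$.} We may assume that $c_0\notin\HH$. Then $P_{c_0}\cap J_{c_0}$ contains a nonzero point, for if it contains $0$ it also contains $c_0\ne0$. By \eqref{stick}, $P_c\cap J_c\neq\emptyset$ for every $c\in U$. So $U$ misses $\HH$.

\emph{Second claim: $c_0\notin\WW$.} Suppose otherwise, and shrink $U$ so that $U\subset\WW$. Since $P_{c_0}=\C$, \eqref{stick} shows that two members of $\overline{\mathcal B}$ with the same nonzero value at $c_0$ coincide. A member that vanishes at $c_0$ vanishes identically, by Hurwitz's theorem. The same holds at every parameter of $U$. Thus $h_c(b(c_0))=b(c)$ defines an unbranched holomorphic motion of $J_{c_0}$. It takes paths to paths, as one sees by passing to the limit in $\mathcal B$.

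Let $(D,A,g_i)$ be a backward blender at $c_0$, so that $A\subset J_{c_0}$. Put $\Lambda=J_{c_0}\cap\bigcup_ig_i(\overline D)$. For $c$ near $c_0$, the continuations $g_{i,c}$ form a blender and $h_c(\Lambda)\subset D$. By uniqueness of continuation, $h_c\circ g_i=g_{i,c}\circ h_c$ on $\Lambda$.

Fix such a $c$. By the $\lambda$-lemma \cite{MSS}, $h_c$ is continuous, and it is quasiconformal on the open set $A$. So it has an invertible real derivative $L$ at some point $z\in A$. We now use the classical argument of zooming in at this point. Write $z=\psi_n(w_n)$, where $w_n\in A$ and $\psi_n$ is a composition of $n$ maps $g_i$. Let $\psi_{n,c}$ be the continuation of $\psi_n$. Uniform contraction gives bounded distortion on compact subsets of $D$. So along a subsequence the maps
\[
\Phi_n=\frac{\psi_n-z}{|\psi_n'(w_n)|},\qquad
\Phi_{n,c}=\frac{\psi_{n,c}-h_c(z)}{|\psi_{n,c}'(h_c(w_n))|}
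\]
converge to locally univalent maps $\Phi$ and $\Phi_c$. Differentiability at $z$ gives
\[
\gamma_n\,\Phi_{n,c}\circ h_c=L\circ\Phi_n+o(1)\quad\text{on }A,
\]
for suitable numbers $\gamma_n>0$. Both $\Phi_c\circ h_c$ and $L\circ\Phi$ have isolated zeros, so $\gamma_n$ tends to some $\gamma\in(0,\infty)$. Then $\gamma\,\Phi_c\circ h_c=L\circ\Phi$, and $h_c$ is a local diffeomorphism on all of $A$.

Fix a repelling periodic point in $A$, with multiplier $\mu$. The map $h_c$ conjugates its return germs at $c_0$ and at $c$. Comparing Jacobians gives $|\mu(c)|=|\mu(c_0)|$ for all $c$ near $c_0$. This contradicts Lemma \ref{large}(b).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{C}]
Theorems \ref{exist}, \ref{renorm} and \ref{passive} give (c) and $\emptyset\neq\overline\WW=\overline\RR\supset\partial\HH$. Since $\C-M\subset\HH$ and $\HH\cap M$ is open, we have $\partial M\subset\partial\HH$. In particular $\partial M\subset \C-\HH\subset M$. Each of the closed sets $\C-\HH$ and $M$ contains the open set $\WW$ and has its boundary in $\overline\WW$. So each is the closure of its interior.
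\end{proof}

\section{Geometric rigidity}\label{s:rig}

\begin{lem}\label{arith}
Suppose that some forward orbit of $0$ under $\f_a$ repeats a point.
\begin{itemize}
\item[(a)] No cycle contained in $\bigcup_n\f_a^n(0)$ is indifferent.
\item[(b)] Suppose that a path from $0$ returns to $0$ for the first time at its end. Let $e(c)$ be the endpoint of its continuation from $0$, for $c$ near $a$. Then $e'(a)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\beta>1$, there is a prime $\ell$ with $|\beta|_\ell<1$. Extend $|\cdot|_\ell$ to a non-archimedean absolute value on $\C$. If $|a|_\ell>1$, it increases strictly along every orbit of $0$. So $|a|_\ell\le1$, and $|z|_\ell\le1$ on all these orbits. The derivative $\delta=\beta(w-a)/z$ of a regular step from such a point satisfies
\[
|\delta|_\ell=|\beta|_\ell\,|z|_\ell^{\beta-1}<1 .
\]
Hence $e'(a)=1+\delta_{n-1}(1+\delta_{n-2}(\cdots))$ has $|e'(a)|_\ell=1$, which proves (b).

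The multiplier $\lambda$ of a regular cycle as in (a) satisfies $|\lambda|_\ell<1$. The complex conjugate parameter $\bar a$ also satisfies the hypothesis, so $|\bar\lambda|_\ell<1$. Therefore $\lambda\bar\lambda\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, and hyperbolicity of centres]
The set $J_a^*\subset P_a\cap K_a$ is finite.

(b) Some bounded orbit of $0$ never returns to $0$. It takes finitely many values, so it contains a regular cycle. This cycle is not attracting, by Lemma \ref{fatou}, and not indifferent, by Lemma \ref{arith}. So $a\in\RR\subset\overline\WW$, and Theorem \ref{C}(a) applies.

(a) Let $a$ be any centre, and let $R$ be an escaping radius for nearby parameters. By K\"onig's lemma, only finitely many paths from $0$ stay in $\overline B_R$ without returning to $0$. So $\bigcup_n\f_a^n(0)$ is finite in bounded sets, and there are finitely many first return paths $\pi_1,\dots,\pi_k$, with $k\geq1$.

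Perturb the part of $\pi_i$ that starts at $a$ to a path of $\f_c$ that starts at $c+v$. Call its endpoint $G_{i,c}(v)$, with $G_{1,c}(v)=c+v$ if $a=0$. This map is univalent for small $v$. By Lemma \ref{arith}, $e_i(c)=G_{i,c}(0)$ has a simple zero at $a$.

Let $d$ be small and $c$ close to $a$. By continuity, every bounded orbit of a point $z\in\overline B_d$ begins with a perturbation of some $\pi_i$. This perturbation ends at $G_{i,c}(v)$, where $v^q=z^p$, and its intermediate points lie outside $\overline B_d$. For a fixed constant $C$, its expansion is at most $C|z|^{\beta-1}$, and
\begin{equation}\label{ret}
|G_{i,c}(v)-e_i(c)|\le C|z|^\beta .
\end{equation}
Fix $d$ with $\theta=Cd^{\beta-1}<1/(2kq)$. Take $c$ so close to $a$ that $r=2\max_i|e_i(c)|<d$. Then all these returns land in $B_d$, and every cycle that meets $\overline B_d$ is attracting.

In particular $0\notin J_a$. By backward invariance, the closed set $\bigcup_{n>0}\f_a^n(0)$ misses $J_a$. So $a\in\HH$, which completes the proof of Theorem \ref{B}.

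By Lemma \ref{fatou}, every attracting cycle of $\f_c$ meets $\overline B_d$. Let $c\ne a$, and let $\Lambda$ be the set of periodic points in $\overline B_d$. By \eqref{ret}, $\sup_\Lambda|z|\le r/2+\theta\sup_\Lambda|z|$, so $\Lambda\subset\overline B_r$.

Let $\Delta_i\subset B_r$ be the disk with centre $e_i(c)$ and radius $|e_i(c)|/p$. The map $z\mapsto z^p$ is injective on it. All the $|e_i(c)|$ are comparable to $|c-a|$, and $\beta>1$. So for $c$ near $a$, \eqref{ret} shows that the returns along $\pi_i$ send $\overline B_r$ compactly into $\Delta_i$. For each pair $i,j$ we obtain $q$ univalent branches $\Delta_j\to\Delta_i$, with disjoint images and derivatives bounded by $\theta$. The set $\Lambda$ consists of the fixed points of their compositions, and it is nonempty.

For every $n$, the set $\overline\Lambda$ is covered by $k(kq)^n$ sets of diameter at most $2d\theta^n$. So it has zero length. The set $J_c^*$ is a finite union of holomorphic images of compact pieces of $\overline\Lambda$. It also has zero length, and hence is totally disconnected.

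Finally, let $z\in\Lambda$ be fixed by a composition $g:\Delta_i\to\Delta_i$. Take two branches $h_1,h_2:\Delta_i\to\Delta_i$ with disjoint images. The fixed points of $g^n\circ h_1$ and $g^n\circ h_2$ are distinct, and both tend to $z$. The same is true of $g^n\circ h_1\circ g$ and $g^n\circ h_2\circ g$, whose cycles begin by following the cycle of $z$ through univalent branches. So no point of an attracting cycle is isolated in $J_c^*$. Therefore $J_c^*$ is a Cantor set.
\end{proof}

\appendix
\section{List of symbols}
\begin{itemize}
\item $K_c$, $J_c$, $J_c^*$, $P_c$: filled Julia set, Julia set, dual Julia set and post-critical set.
\item $M$: parameters with $0\in K_c$. $\HH$: hyperbolic parameters.
\item $\RR$: parameters with a path from $0$ to a repelling cycle. $\WW$: parameters with a regular path from a forward blender to a backward blender.
\item $\beta=p/q$, $x_*=\beta^{-1/(\beta-1)}$, $c_*=x_*-x_*^\beta$, $B_r=\{|z|<r\}$, $Y=\{z:z^p\ne1\}$.
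\item $\rho_V$, $d_V$: hyperbolic density and distance of $V$.
\end{itemize}

{\small
\begin{thebibliography}{99}
\bibitem{Ah} L.~Ahlfors, An extension of Schwarz's lemma, \emph{Trans. Amer. Math. Soc.} 43 (1938), 359--364.
\bibitem{Bi} S.~Biebler, Robust complex heterodimensional cycles, arXiv:2501.07950.
\bibitem{BD96} C.~Bonatti and L.~J.~D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, \emph{Ann. of Math.} 143 (1996), 357--396.
\bibitem{BD08} C.~Bonatti and L.~J.~D\'iaz, Robust heterodimensional cycles and $C^1$-generic dynamics, \emph{J. Inst. Math. Jussieu} 7 (2008), 469--525.
\bibitem{BLS} S.~Bullett, L.~Lomonaco and C.~Siqueira, Correspondences in complex dynamics, arXiv:1710.03385.
\bibitem{Di} T.-C.~Dinh, Distribution des pr\'eimages et des points p\'eriodiques d'une correspondance polynomiale, \emph{Bull. Soc. Math. France} 133 (2005), 363--394.
\bibitem{D17} R.~Dujardin, Non density of stability for holomorphic mappings on $\mathbb P^k$, arXiv:1610.01785.
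\bibitem{D21} R.~Dujardin, Geometric methods in holomorphic dynamics, arXiv:2109.04185.
\bibitem{HLMM} N.~Hemmingsson, M.~Lyubich, V.~Matus de la Parra and S.~Mukherjee, Dynamics of algebraic correspondences: harmonic measure and its characteristic exponent, arXiv:2612.40415.
\bibitem{LT} D.~Li and D.~Turaev, Persistence of heterodimensional cycles, \emph{Invent. Math.} 236 (2024).
\bibitem{LLZ} X.~Li, Z.~Li and Y.~Zhang, Thermodynamic formalism for correspondences, arXiv:2311.09397.
\bibitem{LSZ} X.~Li, C.~Siqueira and Y.~Zhang, Entropy, dimension, and Lyapunov exponents for multi-valued conformal repellers, arXiv:2612.44323.
\bibitem{Ma} M.~Mandap, Transversality for unicritical correspondences: the general theorem and quantitative expansion, arXiv:2612.14856.
\bibitem{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, On the dynamics of rational maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983), 193--217.
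\bibitem{McM} C.~McMullen, The Mandelbrot set is universal, in \emph{The Mandelbrot set, theme and variations}, London Math. Soc. Lecture Note Ser. 274 (2000), 1--17.
\bibitem{MS} G.~Morales and C.~Siqueira, Misiurewicz points of algebraic correspondences: existence, arithmetic and transversality, arXiv:2612.19584.
\bibitem{S22} C.~Siqueira, Dynamics of hyperbolic correspondences, \emph{Ergodic Theory Dynam. Systems} 42 (2022), 2661--2692; arXiv:1711.02365.
\bibitem{S25} C.~Siqueira, Misiurewicz points and subhyperbolicity in unicritical algebraic correspondences, arXiv:2509.05682.
\bibitem{SS17} C.~Siqueira and D.~Smania, Holomorphic motions for unicritical correspondences, \emph{Nonlinearity} 30 (2017), 3104--3125.
\bibitem{Su} H.~Sumi, On dynamics of hyperbolic rational semigroups, \emph{J. Math. Kyoto Univ.} 37 (1997), 717--733.
\end{thebibliography}
}

\end{document}
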